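\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\p{\partial}
\def\d{\mathop{}\!\mathrm{d}}
\def\eps{\varepsilon}
\def\div{\operatorname{div}}
\def\R{\mathbb{R}}
\def\T{{\mathbb{T}^3}}
\def\L{\mathbb{L}}
\def\P{\mathbb{P}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\Q{\mathcal{Q}}
\def\V{\mathcal{V}}
\def\E{\mathcal{E}}
\def\D{\mathcal{D}}
\def\X{\mathcal{X}}
\def\Z{\mathcal{Z}}
\def\cS{\mathcal{S}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\F{\mathbf{F}}
\def\f{\mathbf{f}}
\def\one{\mathbf{1}}
\def\fl{\mathrm{fl}}
\def\app{\mathrm{app}}
\def\ddt{\tfrac{\d}{\d t}}
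\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A short proof of the hydrodynamic limit of Vlasov-Maxwell-Boltzmann]
{A Short Proof of the Navier-Stokes-Fourier-Maxwell Limit with Ohm's Law
from the Vlasov-Maxwell-Boltzmann System:\\ Hilbert Expansion with One Corrector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global-in-time Hilbert expansion of Jiang, Luo and Zhang
[arXiv:2007.02286], which leads from the two-species Vlasov-Maxwell-Boltzmann system on the
torus to the incompressible Navier-Stokes-Fourier-Maxwell system with Ohm's law. It covers all
cutoff hard potentials $0\le\gamma\le1$, and uses one corrector, three energy estimates and the
classical spectral gap. The global solution and the convergence rate $O(\eps)$ are obtained
under the original hypotheses. The remainder estimate, as originally stated, is false in two
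respects, both concerning large velocities. We give counterexamples and prove the estimate with
these two points corrected. We also bound the original norms when the initial remainder has one
more derivative and, if $\gamma<1$, a Gaussian moment.

\smallskip\noindent\textsc{Keywords.} Hydrodynamic limits; Hilbert expansion;
Vlasov-Maxwell-Boltzmann system; Ohm's law; weighted energy estimates.

\smallskip\noindent\textsc{2020 Mathematics Subject Classification.} 35Q20, 35Q30, 35Q61, 76P05, 76W05.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The two-species Vlasov-Maxwell-Boltzmann system and its hydrodynamic limit}

Let $F^\pm(t,x,v)$ be the densities of two species with equal masses and opposite charges, where
$x\in\T=(\R/2\pi\mathbb Z)^3$ and $v\in\R^3$. With Knudsen number $\eps$, the
Vlasov-Maxwell-Boltzmann (VMB) system consists of
\[
 \eps\p_tF^\pm+v\cdot\nabla_xF^\pm\pm(\eps E+v\times B)\cdot\nabla_vF^\pm
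 =\tfrac1\eps Q(F^\pm,F^++F^-)
\]
and Maxwell's equations for the field $\F=(E,B)$. The collision operator is
\[
 Q(f,h)=\iint_{\R^3\times\mathbb S^2}(f'h_*'-fh_*)\,|v-v_*|^\gamma\,
 \hat b\big(\tfrac{v-v_*}{|v-v_*|}\cdot\varsigma\big)\d\varsigma\d v_*,
\]
with $v'=v-[(v-v_*)\cdot\varsigma]\varsigma$ and $v_*'=v_*+[(v-v_*)\cdot\varsigma]\varsigma$.
We assume that $0\le\gamma\le1$ and that $\hat b\ge0$ has integral one over $\mathbb S^2$.
Without loss of generality $\hat b$ is even.

Write $F^\pm=M(1+\eps g^\pm)$ with $M=(2\pi)^{-3/2}e^{-|v|^2/2}$. Put $G=(g^+,g^-)$,
$\one=(1,1)$, $\cT_1=(1,-1)$, $\cT=\mathrm{diag}(1,-1)$, $\langle f\rangle=\int fM\d v$, and
\begin{gather*}
 \Q(g,h)=M^{-1}Q(Mg,Mh),\qquad \Gamma(G,H)^\pm=\Q(g^\pm,h^++h^-),\qquad
 \L G=-\Gamma(G,\one)-\Gamma(\one,G),\\
 \Lambda_\F=\cT(\eps E+v\times B)\cdot(\nabla_v-v),\qquad
 \V_\F=\eps\p_t+v\cdot\nabla_x+\Lambda_\F .
\end{gather*}
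The full system is then
\begin{equation}\label{VMB}\tag{VMB}
\left\{\begin{aligned}
 &\V_\F G+\tfrac1\eps\L G-E\cdot v\,\cT_1=\Gamma(G,G),\\
 &\p_tE-\nabla\times B=-\tfrac1\eps\langle v\,\cT_1\cdot G\rangle,
   &&\div E=\langle\cT_1\cdot G\rangle,\\
 &\p_tB+\nabla\times E=0, &&\div B=0.
\end{aligned}\right.
\end{equation}
Its limit as $\eps\to0$ is the Navier-Stokes-Fourier-Maxwell system with Ohm's law,
\begin{equation}\label{NSFM}\tag{NSFM}
\left\{\begin{aligned}
 &\p_tu_0+u_0\cdot\nabla u_0-\mu\Delta u_0+\nabla p_0=\tfrac12(n_0E_0+j_0\times B_0),
   &&\div u_0=0,\\
 &\p_t\theta_0+u_0\cdot\nabla\theta_0-\kappa\Delta\theta_0=0,\\
 &\p_tE_0-\nabla\times B_0=-j_0,\qquad \p_tB_0+\nabla\times E_0=0, &&\div B_0=0,\\
 &j_0=n_0u_0+\sigma(E_0+u_0\times B_0-\tfrac12\nabla n_0), &&n_0=\div E_0 .
\end{aligned}\right.
\end{equation}

\subsection{Historical remarks}

The study of incompressible limits of renormalized solutions began with Bardos, Golse and
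Levermore \cite{BGL}. Ars\'enio and Saint-Raymond \cite{ASR} extended it to VMB and derived
\eqref{NSFM}. For classical solutions, Guo constructed global solutions of VMB near a Maxwellian
\cite{Guo03} and justified the diffusive expansion of the Boltzmann equation \cite{Guo06}. Jang
\cite{Jang} did the same for VMB, in a scaling whose limit contains no magnetic field.

Small global solutions of \eqref{NSFM} are due to Jiang and Luo \cite{JL18}. The same authors
\cite{JL22} proved the limit for hard spheres by uniform bounds and compactness. X.~Zhang
\cite{Zhang} gave another proof by hypocoercivity, for a collision frequency that grows
linearly. Soft potentials are treated in \cite{JLei}, and one species with hard potentials in
\cite{WZGX}. For hard spheres in $\R^3$, Yang and Zhong \cite{YZ} used spectral analysis to
obtain the rate $\eps|\ln\eps|$ for well-prepared data.

Our subject is the main theorem of Jiang, Luo and T.-F.~Zhang \cite[Theorem 1.1]{JLZ}, which
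gives a Hilbert expansion on $\T$, uniformly in time, for $0\le\gamma\le1$. We know of no other
proof of it. All our references to \cite{JLZ} are to the arXiv text.

\subsection{Hilbert expansion and well-prepared initial data}\label{sec:data}

The kernel of $\L$ is spanned by $\cT_1$, $\one$, $v_i\one$ and $|v|^2\one$. Let $\P$ be the
orthogonal projection onto it in $L^2(M\d v)$, and let $G^\perp=G-\P G$. Set
$\A=v\otimes v-\frac13|v|^2I$ and $\B=\frac12(|v|^2-5)v$, and define
\begin{gather*}
 \L^{-1}(\A\one)=\tfrac12\widehat\A\,\one,\qquad
 \L^{-1}(\B\one)=\tfrac12\widehat\B\,\one,\qquad
 \L^{-1}(v\cT_1)=\widetilde\Phi\,\cT_1,\\
 \mu=\tfrac1{20}\langle\A:\widehat\A\rangle,\qquad
 \kappa=\tfrac1{15}\langle\B\cdot\widehat\B\rangle,\qquad
 \sigma=\tfrac23\langle v\cdot\widetilde\Phi\rangle .
\end{gather*}
Let $U_0=(u_0,\theta_0,n_0,E_0,B_0)$ solve \eqref{NSFM}. With $\F_i=(E_i,B_i)$, the expansion
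of \cite{JLZ} is
\begin{equation}\label{ansatz}
 G=G_0+\eps G_1+\eps^2G_2+\eps G_R,\qquad \F=\F_0+\eps\F_1+\eps\F_R .
\end{equation}
Here, with $G_0^2$ denoting the componentwise square,
\begin{align}
 G_0&=\tfrac12n_0\cT_1+\big(u_0\cdot v+\tfrac12\theta_0(|v|^2-5)\big)\one,\notag\\
 G_1^\perp&=\tfrac12(G_0^2)^\perp
  -\tfrac12(\widehat\A:\nabla u_0+\widehat\B\cdot\nabla\theta_0)\one
  +(E_0+u_0\times B_0-\tfrac12\nabla n_0)\cdot\widetilde\Phi\,\cT_1,\label{G1}\\
 \P G_1&=\tfrac12n_1\cT_1+\big(u_1\cdot v+\tfrac12\theta_1(|v|^2-1)\big)\one,\notag
\end{align}
where $n_1=\div E_1$, $u_1=\nabla\Delta^{-1}\p_t\theta_0$ and
$\theta_1=\Delta^{-1}\div(\frac16\nabla|u_0|^2-\frac12u_0\cdot\nabla u_0+\frac14j_0\times B_0)$.
The field $\F_1$ solves Maxwell's equations with the current
\begin{equation}\label{j1}
 j_1=\sigma(E_1-\tfrac12\nabla n_1+u_0\times B_1)+n_1\,\ell(u_0,\theta_0)+J_0 .
\end{equation}
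Long formulas for $\ell$, $J_0$ and $G_2$ are given in \cite[\S2]{JLZ}. Our theorem holds for
every choice of the following form, which includes theirs.
\begin{itemize}
\item $\ell$ is a constant linear map. $J_0$ is a polynomial, without constant term, in $u_1$
and the $x$-derivatives of $U_0$ of order at most two.
\item $G_2$ is a finite sum of products $c(t,x)\phi(v)$. Each $c$ is a polynomial, without
constant term, in the same variables and in $\F_1,\theta_1,n_1,\nabla(u_1,\theta_1,n_1)$. Each
$\phi$ is built from polynomials by $\nabla_v$, multiplication by $v$, $\Q$, $\P$ and $\L^{-1}$.
\end{itemize}

As in \cite{JLZ}, the initial data are called \emph{well-prepared} if they have the form
\eqref{ansatz}, satisfy the divergence constraints, have $\int B_0=\int B_1=\int B_R=0$, and obey
\begin{gather}
 \int_\T\langle g^\pm\rangle\d x=0,\quad
 \int_\T\big(\langle v\,\one\cdot G\rangle+E\times B\big)\d x=0,\quad
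 \int_\T\big(\langle|v|^2\one\cdot G\rangle+\eps|\F|^2\big)\d x=0,\label{cons}\\
 \int_\T\theta_0\d x=0,\qquad \int_\T(2u_0+E_0\times B_0)\d x=0.\label{cons0}
\end{gather}
These are conservation laws, so they persist in time. In \cite{JLZ}, \eqref{cons} is imposed
for all small $\eps$ with a bounded remainder, which forces \eqref{cons0}.

\subsection{Notations and main results}

Let $w=(1+|v|^2)^{1/2}$ and $\nu(v)=\int|v-v_*|^\gamma M_*\d v_*\sim w^\gamma$. For a weight
$\chi(v)\ge0$ put
\[
 |h|_\chi^2=\langle\chi|h|^2\rangle,\qquad \|h\|_\chi^2=\int_\T|h|_\chi^2\d x .
\]
We write $\|h\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(M\d v\d x)$. For
$\alpha=(m,\beta)$ let $\p^\alpha=\p^m_\beta=\p_x^m\p_v^\beta$. The squared norms of
$H^k_{x,v}(\chi)$, $H^k_x(\chi)$ and $\widetilde H^k_{x,v}(\chi)$ are the sums of
$\|\p^\alpha h\|_\chi^2$ over $|\alpha|\le k$ with, respectively, $\beta$ arbitrary, $\beta=0$
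and $\beta\ne0$. We omit $\chi$ when it equals $1$, and $L^qH^k$ means $L^q_tH^k_x$. Constants
depend only on $N$, $l$, the collision kernel and the fixed formulas of \S\ref{sec:data}.

\begin{definition}[Energy and dissipation rate]
For an exponent $p\ge0$ and a weight $\omega(t,v)>0$,
\begin{align*}
 \mathbb E^{p,\omega}={}&\|\F_R\|_{H^{N+1}_x}^2+\|G_R\|^2_{H^{N+1}_x(\omega^2)}
  +\|G_R^\perp\|^2_{H^N_{x,v}(\omega^2w^{2l})}
  +\|G_R^\perp\|^2_{\widetilde H^{N+1}_{x,v}(\omega^2w^{2p})}+\E_\fl,\\
 \mathbb D^{p,\omega}={}&\|\F_R\|_{H^N_x}^2+\|G_R\|^2_{H^{N+1}_x(\omega^2)}+\D_\fl\\
  &+\eps^{-2}\Big(\|G_R^\perp\|^2_{H^{N+1}_x(\omega^2\nu)}
  +\|G_R^\perp\|^2_{H^N_{x,v}(\omega^2w^{2l}\nu)}
  +\|G_R^\perp\|^2_{\widetilde H^{N+1}_{x,v}(\omega^2w^{2p}\nu)}\Big),
\end{align*}
where
\[
 \E_\fl=\|(u_0,\theta_0)\|^2_{H^{N+5}_x}+\|\F_0\|^2_{H^{N+6}_x}+\|\F_1\|^2_{H^{N+4}_x},\qquad
 \D_\fl=\|U_0\|^2_{H^{N+6}_x}+\|(u_1,n_1,\F_1)\|^2_{H^{N+4}_x}.
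\]
\end{definition}

By Faraday's law, $\mathbb E^{l,1}$ is equivalent to the energy $\mathbb E_{N,l}$ of \cite{JLZ},
and $\mathbb D^{l,1}$ dominates their dissipation $\mathbb D_{N,l}$. Here we read their velocity
integrals with the measure $M\d v$, which is omitted in some of their displays, and their
initial energy as the energy at $t=0$. Their theorem assumes that $\mathbb E^{l,1}(0)$ and
$\eps$ are small. It asserts part (i) below, together with
\begin{equation}\label{printed}
 \sup_{t\ge0}\mathbb E^{l,1}+\int_0^\infty\mathbb D^{l,1}\d t\le C\,\mathbb E^{l,1}(0).
\end{equation}
Since $\mathbb E^{\gamma,1}\le\mathbb E^{l,1}$, their hypothesis implies ours.

\begin{theorem}\label{main}
Let $0\le\gamma\le1$, $N\ge4$ and $l\ge2\gamma+1$. There are $\eps_0,\eta_0,C>0$ such that the
following holds for $0<\eps<\eps_0$ and well-prepared data with $\mathbb E^{\gamma,1}(0)\le\eta_0$.
\begin{enumerate}
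\item[(i)] The terms of \eqref{ansatz} exist for all time, and VMB has a global classical solution
of the form \eqref{ansatz}, with
$(F^\pm,E,B)\in L^\infty(\R^+;H^{N+1}_{x,v}\times H^{N+1}_x\times H^{N+1}_x)$.
\item[(ii)] The remainder satisfies
\[
 \sup_{t\ge0}\mathbb E^{\gamma,\omega}+\int_0^\infty\mathbb D^{\gamma,\omega}\d t
 \le C\,\mathbb E^{\gamma,1}(0).
\]
If $\gamma=1$, then $\omega\equiv1$. If $\gamma<1$, then $\omega$ is the weight \eqref{omega},
for which $\omega|_{t=0}=1$ and $\max\{1-\eps|v|^2,e^{-|v|^2/8}\}\le\omega^2\le1$.
\item[(iii)] Let $a>0$, or let $a=0$ if $\gamma=1$, and put
\[
 \eta'=\E_\fl(0)+\|\F_R(0)\|^2_{H^{N+2}_x}+\|G_R(0)\|^2_{H^{N+2}_{x,v}(w^{2l}e^{2a|v|^2})}.
\]
If $\eps$ and $\eta'$ are small, depending also on $a$, then the left side of \eqref{printed} is
at most $C_a\eta'$.
\end{enumerate}
\end{theorem}

In particular, $(G,\F)-(G_0,\F_0)=O(\eps)$ with $N+1$ derivatives, uniformly in time. Part (ii)
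differs from \eqref{printed} in two places. The mixed derivatives of top order carry $w^\gamma$
instead of $w^l$, and the factor $\omega$ appears when $\gamma<1$. We do not prove
\eqref{printed}, because it is false, and neither change can be dropped.

\begin{proposition}\label{counter}
Fix $\eps\in(0,1]$, and let $N$ and $l$ be as above.
\begin{enumerate}
\item[(a)] Let $p>\gamma$. There are no $C,\eta_0>0$ such that all well-prepared data with
$\mathbb E^{l,1}(0)\le\eta_0$ have a solution with
$\sup_t\mathbb E^{p,1}+\int_0^\infty\mathbb D^{p,1}\d t\le C\,\mathbb E^{l,1}(0)$.
\item[(b)] Let $\gamma<1$. There are well-prepared data with $F^\pm\ge0$ and
$\mathbb E^{l,1}(0)$ arbitrarily small, for which no solution has $\mathbb E^{0,1}$ bounded on
any interval $[0,T]$, $T>0$.
\end{enumerate}
\end{proposition}

The corresponding steps in \cite{JLZ} are these. In the proof of their Lemma 4.6, the term $I_4$
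contains $w^l\nabla_x^{N+1}G_R^\perp$, which their functionals do not control. In the proof of
their Lemma 4.8, the bound for $A_2$ uses $|v|\lesssim\nu$.

\subsection{Main ideas and novelties}

The framework is Guo's energy method \cite{Guo03,Guo06}. From \cite{JLZ} we take the formula
\eqref{G1}, the use of the conservation laws for the spatial means, and the fact that the
magnetic force maps $\ker\L$ into its orthogonal complement. The proof is shorter for four reasons.

\emph{One corrector is enough.} A source of size one in the remainder equation is harmless if it
is orthogonal to $\ker\L$. So $G_2$ and $\F_1$ are absorbed into the remainder, and the second
order of the expansion is never solved.

\emph{The fluid dissipation is read off directly.} One polynomial test function controls the
electric field and the gradients of velocity, temperature and charge. The density and the
magnetic field follow by equipartition of energy; for the latter we use the known pairing of $E$
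with $\nabla\times B$, see \cite{DS,Zhang}. This replaces the seventeen moments, the kinetic
Ohm's law and the damped wave equation of \cite{JLZ}.

\emph{Weighted coercivity is a perturbation of the spectral gap.} We only use weights whose
logarithm varies slowly with $|v|^2$. They almost commute with $\L$, as in the Combes-Thomas
argument \cite{CT}. One lemma then covers all weights, and one estimate covers all mixed derivatives.

\emph{The velocity growth of the force is absorbed by an explicit weight.} Weights that decrease
in time are a standard device \cite{Ukai,DYZ,DLYZ}, and letting the solution set the rate of
decrease is an idea of Chemin \cite{Chemin}. Our weight also relaxes back to $1$ on the time scale
$\eps$. It therefore preserves the $L^2$ cancellations up to integrable errors, and no decay
estimate is needed.

\subsection{Organization of this paper}

Section \ref{sec:formal} derives the remainder system. Section \ref{sec:prelim} treats the
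collision operator and the fluid equations. Section \ref{sec:uniform} states the energy estimates
and deduces Theorem \ref{main}, and Section \ref{sec:proofs} proves the lemmas stated there.
Appendix \ref{sec:counter} proves Proposition \ref{counter}. Apart from textbook analysis, the
only result we quote is Lemma \ref{gap}.

\section{Formal Analysis: Hilbert Expansion}\label{sec:formal}

\subsection{The approximate solution}

Normalize $p_0$ to have mean zero, and set
\[
 G_\app=G_0+\eps\widetilde G_1,\quad
 \widetilde G_1=G_1^\perp+(\tilde\rho+\tilde u\cdot v)\one,\quad
 \tilde\rho=p_0+\tfrac13|u_0|^2,\quad \tilde u=\kappa\nabla\theta_0-\theta_0u_0 .
\]
Gaussian moments and the rotation invariance of $\L$ give
\begin{equation}\label{fluxes}
\begin{gathered}
 \langle v\,\cT_1\cdot\widetilde G_1\rangle=j_0,\qquad
 \tfrac12\langle\B\,\one\cdot\widetilde G_1\rangle=\tfrac52(\theta_0u_0-\kappa\nabla\theta_0),\\
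 \tfrac12\langle\A\,\one\cdot\widetilde G_1\rangle
 =u_0\otimes u_0-\tfrac13|u_0|^2I-\mu(\nabla u_0+\nabla u_0^\top).
\end{gathered}
\end{equation}
In particular $(G_\app,\F_0)$ satisfies the Maxwell part of \eqref{VMB} exactly. Define the
kinetic residual $\cR$ by
\begin{equation}\label{resid}
 \eps\cR=\V_{\F_0}G_\app+\tfrac1\eps\L G_\app-E_0\cdot v\,\cT_1-\Gamma(G_\app,G_\app).
\end{equation}
Since $G_0$ is a collision invariant, $\Gamma(e^{\tau G_0},e^{\tau G_0})=0$ for small $\tau$. The
coefficient of $\tau^2$ gives $\Gamma(G_0,G_0)=\frac12\L(G_0^2)$. Moreover
\[
 v\cdot\nabla_xG_0+\cT(v\times B_0)\cdot\nabla_vG_0
 =(\A:\nabla u_0+\B\cdot\nabla\theta_0)\one+(\tfrac12\nabla n_0-u_0\times B_0)\cdot v\,\cT_1 .
\]
By \eqref{G1}, the terms of order one in \eqref{resid} therefore cancel, and
\begin{equation}\label{resid2}
 \cR=\p_tG_\app+(v\cdot\nabla_x+\Lambda_{\F_0})\widetilde G_1+\cT E_0\cdot(\nabla_v-v)G_0
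 -\Gamma(G_0,\widetilde G_1)-\Gamma(\widetilde G_1,G_\app).
\end{equation}

Collisions conserve mass, momentum and energy, that is, $\P\Gamma(H,H)=0$. Also
\begin{equation}\label{adjoint}
 \langle\Lambda_\F H\cdot\phi\rangle
 =-\big\langle H\cdot\cT[(\eps E+v\times B)\cdot\nabla_v]\phi\big\rangle .
\end{equation}
By \eqref{resid} and \eqref{fluxes}, the moments of $\cR$ against $\cT_1$, $\frac12\one$,
$\frac12v\one$ and $\frac14(|v|^2-5)\one$ are thus
\begin{equation}\label{PR}
\begin{aligned}
 &[\p_tn_0+\div j_0],\\
 &[-\p_t\theta_0+\div\tilde u]+\eps\p_t\tilde\rho,\\
 &[\p_tu_0+u_0\cdot\nabla u_0-\mu\Delta u_0+\nabla p_0-\tfrac12(n_0E_0+j_0\times B_0)]
   +\eps\p_t\tilde u,\\
 &\tfrac52[\p_t\theta_0+u_0\cdot\nabla\theta_0-\kappa\Delta\theta_0]
   -\eps(\p_t\tilde\rho+\tfrac12E_0\cdot j_0).
\end{aligned}
\end{equation}
The square brackets vanish by \eqref{NSFM}. Hence $\P\cR$ is of order $\eps$.

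\subsection{The remainder system}

Write $G=G_\app+\eps R$ and $\F=\F_0+\eps\f$, with $\f=(e,b)$. Subtracting \eqref{resid} from
\eqref{VMB} gives
\begin{equation}\label{rem}
\left\{\begin{aligned}
 &\V_\F R+\tfrac1\eps\L R-e\cdot v\,\cT_1=S,\\
 &\p_te-\nabla\times b=-\tfrac1\eps\langle v\,\cT_1\cdot R^\perp\rangle,
   &&\div e=\langle\cT_1\cdot R\rangle,\\
 &\p_tb+\nabla\times e=0, &&\div b=0,
\end{aligned}\right.
\end{equation}
where $\V_\F$ contains the full field and
\begin{equation}\label{S}
 S=\Gamma(G_\app,R)+\Gamma(R,G_\app)+\eps\Gamma(R,R)-\Lambda_\f G_\app-\cR .
\end{equation}
The remainder in \eqref{ansatz} is recovered from
\begin{equation}\label{convert}
 G_R=R+\widetilde G_1-G_1-\eps G_2,\qquad G_R^\perp=R^\perp-\eps G_2^\perp,\qquad \F_R=\f-\F_1 .
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Estimates on collision operators}

The following lemma is classical. Compactness is due to Grad \cite{Grad}, and to Levermore and Sun
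\cite{LS} for integrable angular kernels. For two species see \cite[Chapter 5]{ASR} and \cite{DJMZ}.

\begin{lemma}\label{gap}
The operator $\L$ is symmetric in $L^2(M\d v)$, and $\mathbb K=2\nu-\L$ is compact from
$L^2(\nu M\d v)$ to $L^2(\nu^{-1}M\d v)$. There is $c_0>0$ with
$\langle\L H\cdot H\rangle\ge c_0|H^\perp|_\nu^2$.
\end{lemma}

Let $0<\vartheta\le\frac18$. Call a weight \emph{admissible} if
\[
 W=e^{\psi(|v|^2)},\qquad \psi\text{ concave on }[0,\infty),\qquad \psi(0)=0,\qquad
 |\psi'|\le\vartheta .
\]
All estimates below are uniform over admissible weights. For every polynomial $\pi(v)$,
\begin{equation}\label{hardy}
 |\langle\pi h\rangle|\lesssim|Wh|_{1/\nu},\qquad |Wh|_{w^2}\lesssim|Wh|_1+|W\nabla_vh|_1 .
\end{equation}
The first bound is the Cauchy-Schwarz inequality. For the second, multiply
$\frac12|v|^2W^2M\le-v\cdot\nabla_v(W^2M)$ by $h^2$ and integrate by parts.

Let $\Q_\varphi(g,h)=\iint\varphi(v_*)(g'h_*'-gh_*)|v-v_*|^\gamma\hat b\d\varsigma\d v_*$, so
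that $\Q=\Q_M$. Define $\L_\varphi$ in the same way.

\begin{lemma}\label{coll}
Let $W$ be admissible and $|\varphi|\lesssim e^{|v|^2/16}M$. Then
\begin{equation}\label{tri}
 |W\Q_\varphi(g,h)|_{1/\nu}\lesssim|Wg|_\nu|Wh|_1+|Wg|_1|Wh|_\nu ,
\end{equation}
and this holds for the gain and loss parts separately. If $\vartheta$ is small enough, then
\begin{equation}\label{coer}
 \langle\L H\cdot W^2H\rangle\ge c|WH|_\nu^2-C|\P H|_1^2 .
\end{equation}
\end{lemma}

\begin{proof}
The measure $\d\mathfrak m=MM_*|v-v_*|^\gamma\hat b\d\varsigma\d v_*\d v$ is invariant under
$v\leftrightarrow v_*$ and under $(v,v_*)\leftrightarrow(v',v_*')$. Integrating in $v_*$ gives
\begin{equation}\label{m}
 \int e^{3|v_*|^2/8}|f(v)|^2\d\mathfrak m\lesssim|f|_\nu^2 .
\end{equation}
The function $\psi$ is subadditive, so conservation of energy gives
$W\le e^{\vartheta|v_*|^2}W'W_*'$. Also $W\le e^{\vartheta|v_*|^2}WW_*$. Hence
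\[
 |\langle W\Q_\varphi(g,h)f\rangle|
 \lesssim\int e^{3|v_*|^2/16}\big(|Wg|'|Wh|_*'+|Wg||Wh|_*\big)|f|\d\mathfrak m
 \lesssim\Big(\int|Wg|^2|Wh|_*^2\d\mathfrak m\Big)^{1/2}|f|_\nu .
\]
Since $|v-v_*|^\gamma\lesssim\nu+\nu_*$, this proves \eqref{tri}.

Next, $\langle(W\L H-\L(WH))\cdot f\rangle$ is bounded by a sum of integrals
\[
 \int\Big|\frac{W(v)}{W(v^\sharp)}-1\Big|\,|WH|(v^\sharp)\,|f(v)|\d\mathfrak m,
 \qquad v^\sharp\in\{v_*,v',v_*'\}.
\]
Let $v^\flat$ be the collision partner of $v^\sharp$, namely $v$, $v_*'$ or $v'$ respectively. In
each case $\big||v|^2-|v^\sharp|^2\big|\le|v_*|^2+|v^\flat|^2$. The first factor is therefore at
most $8\vartheta e^{(|v_*|^2+|v^\flat|^2)/8}$. By the Cauchy-Schwarz inequality, the symmetries of
$\mathfrak m$ and \eqref{m}, each integral is at most $C\vartheta|WH|_\nu|f|_\nu$. Similarly,
$|1-W^{-1}|\le8\vartheta e^{|v|^2/8}$ gives $|\P(WH)-\P H|_1\le C\vartheta|WH|_1$. Taking $f=WH$
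and applying Lemma \ref{gap} to $WH$, we obtain \eqref{coer} for small $\vartheta$.
\end{proof}

We fix this $\vartheta$. The expression $\Q_\varphi(g,h)$ is trilinear in $(\varphi,g,h)$ and
commutes with their simultaneous translation. So $\p_\beta$ acts on it by the Leibniz rule, and
\eqref{tri} gives
\begin{equation}\label{Lcomm}
 |W\L H|_{1/\nu}\lesssim|WH|_\nu,\qquad
 |W[\p_\beta,\L]H|_{1/\nu}\lesssim\sum_{\beta'<\beta}|W\p_{\beta'}H|_\nu .
\end{equation}

Let $\cS^0$ be the space of functions $\phi(v)$ with $|e^{a|v|^2}\phi|_1<\infty$ for all
$a<\vartheta$. Let $\cS$ consist of the functions that lie in $\cS^0$ with all their derivatives.

\begin{lemma}\label{profiles}
The class $\cS$ contains the polynomials. It is stable under $\nabla_v$, multiplication by $v$,
$\Q$, $\P$, and $\L^{-1}$ acting on $(\ker\L)^\perp$.
\end{lemma}

\begin{proof}
By \eqref{tri} and the Leibniz rule, only $\L^{-1}$ needs an argument. Let $\phi\in\cS$ with
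$\P\phi=0$. Lemma \ref{gap} and the Lax-Milgram theorem give $H$ with $|H|_\nu<\infty$, $\P H=0$
and $\L H=\phi$. Apply \eqref{coer} with $W=\min\{e^{a|v|^2},n\}$ and let $n\to\infty$. This
shows that $H\in\cS^0$.

We claim that $H\in\cS^0$ and $\nabla_v\L H\in\cS^0$ imply $\nabla_vH\in\cS^0$. For $0<|y|\le1$ let
$\tau_y$ be the translation by $y$, and $D_y=(\tau_y-1)/|y|$. The $\tau_y$ are uniformly bounded on
$\cS^0$. So $\L D_yH=D_y\L H-\L_{D_yM}\tau_yH$ is bounded in $\cS^0$ by \eqref{tri}. The moments
of $D_yH$ are bounded too. By \eqref{coer}, $D_yH$ is bounded in $\cS^0$, which proves the claim.
Now apply the claim to $\p_\beta H$ by induction on $|\beta|$, using
$\L\p_\beta H=\p_\beta\phi-[\p_\beta,\L]H$.
\end{proof}

\subsection{Energy bounds for the NSFM system and the linear Maxwell-type system}

Let $\F=(E,B)$ solve Maxwell's equations with current $j$, with $\div B=0$ and $\int B=0$. For
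$k\ge1$ we have, with all norms and products in $H^{k-1}_x$,
\[
 \ddt(E,\nabla\times B)=\|\nabla\times B\|^2-\|\nabla\times E\|^2-(j,\nabla\times B).
\]
Hence, on any time interval,
\begin{equation}\label{equi}
 \|B\|_{L^2H^k}\lesssim\|\F\|_{L^\infty H^k}+\|E\|_{L^2H^k}+\|j\|_{L^2H^{k-1}} .
\end{equation}
If $j=\sigma(E-\frac12\nabla\div E)+J$ with $J$ given, the system can be solved mode by mode.
Its energy identity and \eqref{equi} then give
\begin{equation}\label{damped}
 \|\F\|_{L^\infty H^k}+\|(\F,\div E)\|_{L^2H^k}\lesssim\|\F(0)\|_{H^k_x}+\|J\|_{L^2H^k} .
\end{equation}
Let $Y^k=L^\infty(\R^+;H^k_x)\cap L^2(\R^+;H^{k+1}_x)$. This is an algebra for $k\ge2$.

\begin{lemma}\label{fluid}
If the data are well-prepared and $\E_\fl(0)$ is small, then $U_0$ and $\F_1$ exist globally, and
$\sup_t\E_\fl+\int_0^\infty\D_\fl\d t\lesssim\E_\fl(0)$. For $\eps\le1$, each of
$G_0$, $G_1$, $G_2$, $\widetilde G_1$, $\cR$ and $\eps^{-1}\P\cR$ is a finite sum
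$\sum c_i(t,x)\phi_i(v)$, with fixed $\phi_i\in\cS$ and $\|c_i\|^2_{Y^{N+2}}\lesssim\E_\fl(0)$.
\end{lemma}

\begin{proof}
Let $k=N+5$. Measure $(u_0,\theta_0)$ in $Y^k$, and $\F_0$ by the left side of \eqref{damped} at
level $k+1$. This norm controls $U_0$ in $Y^k$ and $j_0$ in $Y^{k-1}$. Given $U_0$ in a small ball,
solve the Stokes and heat equations for the mean-free parts of $u_0$ and $\theta_0$, and the damped
Maxwell system, with the nonlinear terms as sources. Prescribe the means by \eqref{cons0}. The
parabolic sources lie in $Y^{k-1}\subset L^2H^{k-1}$, and $J=n_0u_0+\sigma u_0\times B_0$ lies in
$Y^k\subset L^2H^{k+1}$. The sources and the means are at least quadratic in $U_0$. By the
parabolic energy estimate and \eqref{damped}, the map is a contraction. At its fixed point,
Poynting's identity
\[
 \ddt\int_\T E_0\times B_0\d x=-\int_\T(n_0E_0+j_0\times B_0)\d x
\]
shows that the mean of the momentum equation holds as well.

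Now $u_1,\theta_1\in Y^{N+4}$ and $J_0\in Y^{N+3}\subset L^2H^{N+4}$. Apply \eqref{damped} at level
$N+4$ to \eqref{j1}. The terms $\sigma u_0\times B_1+n_1\ell(u_0,\theta_0)$ are a small linear
perturbation. This gives $\F_1$, the energy bound, and $(\F_1,n_1)\in Y^{N+3}$. So the coefficients
of $G_1$ and $G_2$ lie in $Y^{N+2}$.

Finally, \eqref{NSFM} gives $p_0\in Y^{N+5}$ and $\p_t(U_0,p_0)\in Y^{N+3}$. The coefficients of
$\widetilde G_1$ thus lie in $Y^{N+4}$, and their time derivatives in $Y^{N+2}$. We conclude by
\eqref{resid2}, \eqref{PR} and Lemma \ref{profiles}.
\end{proof}

\section{Uniform Bounds for the Remainder System: Proof of the Main Theorem}\label{sec:uniform}

\subsection{The weight and the functionals}

Let $s\in\{N+1,N+2\}$ and $0\le a\le\vartheta/4$. Let $\delta\in(0,\vartheta/2]$ be a small number
to be fixed, and let $0<\lambda\le\delta/2$. Given a solution on $[0,T]$, set
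\[
 \Theta(t)=\lambda e^{-t}\quad\text{if }\gamma=1,\qquad
 \Theta(t)=\lambda e^{-t}+\delta^{-1}\|\F(t)\|_{H^3_x}^2\quad\text{if }\gamma<1 .
\]
The term $\lambda e^{-t}$ is only needed to continue local solutions. Define $\omega=\Omega^{-1/2}$,
where $\Omega$ solves $\p_t\Omega=\Theta|v|^2\Omega-(\Omega-1)/\eps$ with $\Omega|_{t=0}=1$.
Explicitly,
\begin{equation}\label{omega}
 \omega(t,v)^{-2}=\Omega(t,v)
 =\int_0^\infty e^{-\tau}\exp\Big(|v|^2\int_{(t-\eps\tau)_+}^t\Theta\Big)\d\tau .
\end{equation}
With $\hat w=(1+\frac{\vartheta}{2l}|v|^2)^{1/2}\sim w$, put
\[
 W_\alpha=\begin{cases}
  \omega\,\hat w^le^{a|v|^2},&|\alpha|<s,\\
  \omega\,\hat w^\gamma,&|\alpha|=s,\ \beta\ne0,\\
  \omega,&|\alpha|=s,\ \beta=0,
 \end{cases}
 \qquad\quad \nn{H}_\chi^2=\sum_{|\alpha|\le s}\|W_\alpha\p^\alpha H\|_\chi^2 .
\]
Our functionals are
\begin{gather*}
 \E=\|\f\|_{H^s_x}^2+\nn{R}^2,\qquad
 \D=\|\f\|_{H^{s-1}_x}^2+\nn{R}_{\nu+\Theta|v|^2}^2+\eps^{-2}\nn{R^\perp}_\nu^2,\\
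 \X=\X(T)=\sup_{[0,T]}\E+\int_0^T\D\d t,\qquad \eta=\E_\fl(0)+\E(0).
\end{gather*}
The a priori estimates are made under the assumption
\begin{equation}\label{boot}
 \eps\le\delta,\qquad \eta+\X\le\delta^3 ,
\end{equation}
and their constants do not depend on $\eps$, $\delta$, $\lambda$ or $T$. For small $\delta$,
\eqref{boot} and Lemma \ref{fluid} give
\begin{equation}\label{small}
 \|\F\|_{L^\infty H^s}\le\delta,\qquad \|\Theta\|_{L^1}\le\delta,\qquad \|\Theta\|_{L^\infty}\le\delta .
\end{equation}

By \eqref{omega}, $\Omega$ is an average of functions $e^{q|v|^2}$ with $0\le q\le\delta$. So
$\log\Omega$ is convex in $|v|^2$, with slope in $[0,\delta]$. Hence $\omega$ and all the $W_\alpha$
are admissible. Using $q\le\min\{\delta,\eps\delta\tau\}$ and $e^y-1\le ye^y$ in \eqref{omega}, we
also get
\begin{equation}\label{close}
 \max\{1-\eps\delta|v|^2,e^{-\delta|v|^2}\}\le\omega^2\le1,\qquad
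 1-\omega^2\le r(t)|v|^2e^{\delta|v|^2},
\end{equation}
where $r(t)=\int_0^te^{-(t-t')/\eps}\Theta(t')\d t'$ satisfies
\begin{equation}\label{r}
 \|r\|_{L^1}\le\eps\delta,\qquad \|r\|_{L^\infty}\le\eps\delta .
\end{equation}

\subsection{The three energy estimates}

In the next three lemmas the data are well-prepared, \eqref{boot} holds, suprema and integrals in
time are over $[0,T]$, and
\[
 \Z=\eta+(\eta\X)^{1/2}+\delta^{1/2}\X .
\]

\begin{lemma}[Pure spatial derivatives]\label{spatial}
\[
 \sup\big(\|\f\|^2_{H^s_x}+\|\omega R\|^2_{H^s_x}\big)
 +\int\big(\eps^{-2}\|\omega R^\perp\|^2_{H^s_x(\nu)}+\Theta\|\omega R\|^2_{H^s_x(|v|^2)}\big)\d t
 \lesssim\Z .
\]
\end{lemma}

\begin{lemma}[Fluid variables and fields]\label{macro}
\[
 \int\big(\|\P R\|^2_{H^s_x}+\|\eps\p_t\P R\|^2_{H^{s-1}_x}+\|\f\|^2_{H^{s-1}_x}\big)\d t\lesssim\Z .
\]
\end{lemma}

\begin{lemma}[Mixed derivatives]\label{mixed}
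For $\alpha=(m,\beta)$ with $|\alpha|\le s$ and $|m|\le s-1$,
\[
 \sup\|W_\alpha\p^\alpha R^\perp\|^2
 +\int\|W_\alpha\p^\alpha R^\perp\|^2_{\eps^{-2}\nu+\Theta|v|^2}\d t\lesssim\Z .
\]
\end{lemma}

We also need local solvability for fixed $\eps$.

\begin{lemma}\label{local}
Let $\eps\in(0,1]$, $\lambda'>0$ and $0\le q\le\vartheta/4$. In the definition of $W_\alpha$, replace
$\omega$ by $e^{-(q+\lambda't)|v|^2}$. Suppose that the data satisfy the divergence constraints and
$\nn{G(0)}+\|\F(0)\|_{H^s_x}\le1$. Then \eqref{VMB} has a solution on $[0,\tau]$, where
$\tau=\tau(\eps,\lambda')\in(0,1]$, with
\[
 \F\in C_tH^s_x,\qquad W_\alpha\p^\alpha G\in C_tL^2(M\d v\d x)\quad(|\alpha|\le s),\qquad
 \nn{G}_{w^2}\in L^2_t .
\]
On any bounded time interval, solutions that are bounded in
$H^s_{x,v}(e^{-\vartheta|v|^2})\times H^s_x$ are determined by their data and preserve the condition
$F^\pm\ge0$.
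\end{lemma}

\subsection{Closing the energy bounds: proof of Theorem \ref{main}}

\begin{proposition}\label{global}
There is $C_*$ such that the following holds for all small $\delta$. If the data are well-prepared,
$\eps\le\delta$ and $(1+C_*)\eta<\delta^3$, then the solution is global and $\X(\infty)\le C_*\eta$.
\end{proposition}

\begin{proof}
Since $\P R$ is a polynomial in $v$, all its weighted norms in $\X$ are bounded by
$\|\P R\|_{H^s_x}$. Adding Lemmas \ref{spatial}--\ref{mixed} therefore gives $\X\lesssim\Z$. For small
$\delta$, it follows that \eqref{boot} implies $\X\le C_*\eta$, for some $C_*\ge1$.

Fix $T_0$. Suppose that the solution exists on $[0,T]$, with $0\le T\le T_0$ and $\X(T)\le C_*\eta$.
By \eqref{omega},
\[
 e^{-t/\eps}\exp\Big(|v|^2\int_0^t\Theta\Big)\le\Omega(t,v)\le\exp\Big(|v|^2\int_0^t\Theta\Big).
\]
The upper bound lets us apply Lemma \ref{local} at time $T$, with $q=\frac12\int_0^T\Theta$ and
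$\lambda'=\frac12\lambda e^{-T_0-1}$. By the lower bound, on $[T,T+\tau]$ the weight $\omega$ is a
bounded continuous multiple of the weight in that lemma. So $\X$ is finite and continuous there. By
continuity, \eqref{boot} and $\X\le C_*\eta$ persist up to $T+\tau$. The step $\tau$ does not depend
on $T$, and $T_0$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $s=N+1$ and $a=0$. By \eqref{convert} and Lemma \ref{fluid},
\[
 \eta\lesssim\mathbb E^{\gamma,1}(0),\qquad
 \sup_t\mathbb E^{\gamma,\omega}+\int_0^\infty\mathbb D^{\gamma,\omega}\d t\lesssim\X(\infty)+\E_\fl(0).
\]
Here the factor $\eps^{-2}$ causes no loss, because $G_R^\perp-R^\perp=-\eps G_2^\perp$. So
Proposition \ref{global} and \eqref{close} give (ii) for $\gamma<1$. If $\gamma=1$, let $\lambda\to0$.
The solution does not depend on $\lambda$, by uniqueness, and $\omega\to1$. Fatou's lemma gives (ii)
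with $\omega\equiv1$.

Since $w^{2s}M\lesssim\omega^2$, the functions $F^\pm=M(1+\eps g^\pm)$ are bounded in
$H^{N+1}_{x,v}$, even for the measure $\d v\d x$. In six dimensions $H^5_{\rm loc}\subset C^1$, so the
solution is classical. This proves (i).

For (iii), take $s=N+2$ and decrease $a$ if necessary, so that $a\le\vartheta/4$. Then
$\eta\lesssim\eta'$. If $a>0$, choose $\delta\le2a$. By \eqref{close}, $W_\alpha\ge\hat w^l$ for all
$|\alpha|\le N+1$. If $\gamma=1$ and $a=0$, the same is true in the limit $\lambda\to0$. In both cases
Proposition \ref{global}, \eqref{convert} and Lemma \ref{fluid} bound the left side of
\eqref{printed}.
\end{proof}

\section{Detailed Proofs of Lemmas}\label{sec:proofs}

\subsection{The nonlinear terms and the transport operator}\label{sec:tools}

If $|\alpha'|\le|\alpha|\le s$, then $W_\alpha\le\hat w^\gamma W_{\alpha'}$. Moreover
$W_\alpha\le W_{\alpha'}$ if $|\alpha'|<s$, and also if $|\alpha'|\le|\alpha|$ and $|m'|\le|m|$. We
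claim that, for $|\alpha|\le s$,
\begin{align}
 \nn{\Gamma(G,H)}_{1/\nu}&\lesssim\nn{G}\,\nn{H}_\nu+\nn{G}_\nu\,\nn{H},\label{N1}\\
 \|W_\alpha[\p^\alpha,v\cdot\nabla_x]H\|_{1/\nu}&\lesssim\nn{H}_\nu,\label{N2}\\
 \|W_\alpha[\p^\alpha,\Lambda_\F]H\|_{1/\nu}
 &\lesssim\|\F\|_{H^3_x}\nn{H}_{w^2/\nu}+\|\F\|_{H^s_x}\nn{H}.\label{N3}
\end{align}
For \eqref{N1}, use the Leibniz rule and \eqref{tri}, and put the factor with fewer derivatives in
$L^\infty_x$. By $H^2_x\subset L^\infty_x$, this factor needs at most $\lfloor s/2\rfloor+2<s$
derivatives. The commutator in \eqref{N2} has order $|\alpha|$, and $\hat w^{2\gamma}/\nu\lesssim\nu$.
The commutator in \eqref{N3} is bounded by a sum of terms
$|\p^{m_1}\F|\,w\,|\p^{m-m_1}_{\beta'}H|$, where $|\beta'|\le|\beta|+1$, and $|\beta'|\le|\beta|$ if
$m_1=0$. If $|m_1|\le1$, put $\p^{m_1}\F$ in $L^\infty_x$; this gives the first term in \eqref{N3}. If
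$|m_1|\ge2$, use \eqref{hardy} to replace $w$ by one more $v$-derivative. Then put $\p^{m_1}\F$ in
$L^\infty_x$ if $|m_1|\le3$, and the other factor if $|m_1|\ge4$. In all cases $H$ receives at most
$|\alpha|$ derivatives, at most $|m|$ of them in $x$. This proves the claim.

For admissible $W$ we also have
\begin{equation}\label{N4}
 |(\Lambda_\F h,W^2h)|\lesssim\eps\|E\|_{L^\infty_x}\|Wh\|_w^2,\qquad
 |\P\Lambda_\F h|_1\lesssim|\F|\,\big(\eps|Wh|_1+|Wh^\perp|_1\big).
\end{equation}
The first bound follows by integration by parts in $v$; the magnetic term vanishes because $W^2M$ is
radial. The second follows from \eqref{adjoint}. Indeed, if $\phi\in\ker\L$, then
$\cT(v\times B)\cdot\nabla_v\phi$ is a combination of the $v_i\cT_1$, which are orthogonal to $\ker\L$.

Our energy identities are justified along characteristics. For each species the Vlasov vector field
is locally Lipschitz, divergence free and of linear growth, so it has a measure preserving flow. Each
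function $W\sqrt M\,h$ that we estimate solves a transport equation along this flow, and the stated
bounds make its product with the source integrable. Its squared $L^2$ norm is then absolutely
continuous, with the expected derivative.

From here to the end of \S\ref{sec:mixed} we assume \eqref{boot}. We have
$\|\F\|_{H^3_x}^2w^2/\nu\lesssim\delta(\nu+\Theta|v|^2)$. For $\gamma<1$ this follows from the choice
of $\Theta$, and for $\gamma=1$ from $w\sim\nu$. Hence
\begin{equation}\label{force}
 \|\F\|_{H^3_x}\nn{H}_{w^2/\nu}+\|\F\|_{H^s_x}\nn{H}\lesssim(\delta\D)^{1/2}
 \qquad\text{for }H=R\text{ and }H=R^\perp .
\end{equation}
The equation for $\Omega$ says that $\p_t\log W_\alpha^2=-\Theta|v|^2+(1-\omega^2)/\eps$. Let $(h,W)$ be
either $(\p^mR,\omega)$ with $|m|\le s$, or $(\p^\alpha R^\perp,W_\alpha)$ with $\alpha$ as in Lemma
\ref{mixed}. Then
\begin{equation}\label{transport}
\begin{aligned}
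 \tfrac12\ddt\|Wh\|^2+\tfrac12\Theta\|Wh\|^2_{|v|^2}-\tfrac1\eps(\V_\F h,W^2h)
 &=\tfrac1{2\eps}\|Wh\|^2_{1-\omega^2}-\tfrac1\eps(\Lambda_\F h,W^2h)\\
 &\lesssim\delta^{1/2}\D .
\end{aligned}
\end{equation}
Indeed, in the first term on the right, $R^\perp$ contributes at most $C\eps\D$, and $\P R$ at most
$C\delta\D$ by \eqref{close}--\eqref{r}. For the second term use \eqref{N4}, \eqref{force} and
$\|Wh\|_w^2\le\|Wh\|_{w^2/\nu}\|Wh\|_\nu$.

Finally, the source \eqref{S} satisfies
\begin{equation}\label{source}
 \int_0^T\big(\nn{S}_{1/\nu}^2+\eps^{-2}\|\P S\|^2_{H^s_x}\big)\d t\lesssim\eta+\delta^2\X .
\end{equation}
The sum of the collision terms is annihilated by $\P$, and its norm is at most $C\delta\D^{1/2}$ by
\eqref{N1}. The term $\cR$ contributes $C\eta$ by Lemma \ref{fluid}. In $\Lambda_\f G_\app$, put $\f$ in
$L^\infty H^s$ and the coefficients of $G_\app$ in $L^2H^s$. Its projection gains a factor $\eps$ by
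\eqref{N4}, because $G_\app^\perp=\eps G_1^\perp$.

\subsection{Pure spatial derivative estimates: proof of Lemma \ref{spatial}}

Let $|m|\le s$, $h=\p^mR$ and $S_m=\p^mS-[\p^m,\Lambda_\F]R$. Then
\[
 \V_\F h=\p^me\cdot v\,\cT_1+K,\qquad K=S_m-\tfrac1\eps\L h^\perp .
\]
By \eqref{N3} and \eqref{force}, $\|\omega[\p^m,\Lambda_\F]R\|_{1/\nu}\lesssim(\delta\D)^{1/2}$. By the
Leibniz rule and \eqref{N4}, $\|\P[\p^m,\Lambda_\F]R\|\lesssim\eps\delta\D^{1/2}$. With \eqref{source},
the quantity $\Sigma=\|\omega S_m\|_{1/\nu}+\eps^{-1}\|\P S_m\|$ therefore satisfies
$\int\Sigma^2\d t\lesssim\eta+\delta\X$.

Write $\omega^2h=\omega^2h^\perp+\P h-(1-\omega^2)\P h$. By \eqref{coer}, \eqref{Lcomm} and
\eqref{close}--\eqref{r},
\begin{align*}
 \tfrac1\eps(K,\omega^2h)
 &\le\tfrac1\eps(K,\omega^2h^\perp)+\tfrac1\eps(\P S_m,\P h)+C\delta\|\omega K\|_{1/\nu}\|\P h\|\\
 &\le-c\eps^{-2}\|\omega h^\perp\|_\nu^2+C\Sigma\,\D^{1/2}+C\delta\D .
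\end{align*}
By \eqref{close} and Maxwell's equations in \eqref{rem},
\[
 \tfrac1\eps(\p^me\cdot v\,\cT_1,\omega^2h)\le\tfrac1\eps(\p^me\cdot v\,\cT_1,h)+C\tfrac r\eps\E
 =-\tfrac12\ddt\|\p^m\f\|^2+C\tfrac r\eps\E .
\]
Insert both bounds into \eqref{transport} and integrate in time. Since $\int r/\eps\d t\le\delta$, the
lemma follows. \qed

\subsection{Estimates on fluid variables and fields: proof of Lemma \ref{macro}}

Write $\P R=\frac12n\cT_1+\big(\rho+u\cdot v+\frac12\theta(|v|^2-3)\big)\one$, so that $n=\div e$. The
kinetic equation reads
\begin{equation}\label{macroeq}
 \eps\p_tR+v\cdot\nabla_x\P R-e\cdot v\,\cT_1=S',\qquad
 S'=S-\Lambda_\F R-v\cdot\nabla_xR^\perp-\tfrac1\eps\L R^\perp .
\end{equation}
Every polynomial moment of $S'$ is $O(\Z^{1/2})$ in $L^2H^{s-1}$. This follows from \eqref{source} for
$S$, from \eqref{adjoint} and \eqref{small} for $\Lambda_\F R$, and from Lemma \ref{spatial} for the other
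two terms. The current in \eqref{rem} obeys the same bound. Applying $\P$ to \eqref{macroeq} gives
\begin{equation}\label{dtP}
 \|\eps\p_t\P R\|_{L^2H^{s-1}}\lesssim\|\P R\|_{L^2H^s}+\Z^{1/2}.
\end{equation}

\smallskip\noindent\textbf{Estimates on $e$ and $\nabla(u,\theta,n)$.}
The orthogonal part of \eqref{macroeq} is $\eps\p_tR^\perp+\Xi=(S')^\perp$, where
\[
 \Xi=(\A:\nabla u+\B\cdot\nabla\theta)\one+(\tfrac12\nabla n-e)\cdot v\,\cT_1 .
\]
Test it with $\Xi$ in $H^{s-1}_x$ and integrate by parts in time:
\[
 \int_0^T\|\Xi\|^2_{H^{s-1}_x}\d t=-\eps(R^\perp,\Xi)_{H^{s-1}_x}\Big|_0^T
 +\int_0^T\big[(R^\perp,\eps\p_t\Xi)_{H^{s-1}_x}+(S',\Xi)_{H^{s-1}_x}\big]\d t .
\]
These products involve only polynomial moments of $R^\perp$ and $S'$. The boundary term is $O(\eps\X)$.
By \eqref{dtP} and Amp\`ere's law, the middle term is at most
\[
 C\|\omega R^\perp\|_{L^2H^s}\|\eps\p_t\Xi\|_{L^2H^{s-2}}\lesssim\eps\X^{1/2}(\X+\Z)^{1/2}\lesssim\Z .
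\]
Hence $\|\Xi\|^2_{L^2H^{s-1}}\lesssim\Z$. The three terms of $\Xi$ are orthogonal in $v$, and
\[
 \|\A:\nabla u\|^2=\|\nabla u\|^2+\tfrac13\|\div u\|^2,\qquad
 \|\tfrac12\nabla n-e\|^2=\tfrac14\|\nabla n\|^2+\|n\|^2+\|e\|^2 .
\]
So $e$ and $\nabla(u,\theta,n)$ are $O(\Z^{1/2})$ in $L^2H^{s-1}$.

\smallskip\noindent\textbf{Estimates on $b$ and $\nabla\rho$.}
The bound for $b$ follows from \eqref{equi} with $k=s-1$ and Lemma \ref{spatial}. The moments of
\eqref{macroeq} against $\frac12v\one$ and $\frac16|v|^2\one$ show that
\[
 \eps\p_tu+\nabla(\rho+\theta)\qquad\text{and}\qquad\eps\p_t(\rho+\theta)+\tfrac53\div u
\]
are $O(\Z^{1/2})$ in $L^2H^{s-1}$. Test the first with $\nabla(\rho+\theta)$, integrate by parts in $t$
and $x$, and use the second. This gives
$\|\nabla(\rho+\theta)\|^2_{L^2H^{s-1}}\lesssim\eps\X+\|\div u\|^2_{L^2H^{s-1}}+\Z\lesssim\Z$.

\smallskip\noindent\textbf{Estimates on the means.}
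Subtracting \eqref{cons0} from \eqref{cons} and dividing by $\eps$, we find
\[
 \Big|\int_\T\P(R+\widetilde G_1)\d x\Big|_1\lesssim\big(\|\F\|+\|\F_0\|\big)\|\f\|+\|\F\|^2 .
\]
So the mean of $\P R$ is $O(\eta^{1/2}+\delta\X^{1/2})$ in $L^2_t$. Poincar\'e's inequality and
\eqref{dtP} complete the proof. \qed

\subsection{Mixed derivative estimates: proof of Lemma \ref{mixed}}\label{sec:mixed}

We have
\[
 \V_\F R^\perp+\tfrac1\eps\L R^\perp=S+S'',\qquad S''=e\cdot v\,\cT_1-\V_\F\P R .
\]
The term $S''$ is a polynomial in $v$. By Lemma \ref{macro}, its coefficients are $O(\Z^{1/2})$ in
$L^2H^{s-1}$. The function $h=\p^m_\beta R^\perp$ solves
\[
 \V_\F h+\tfrac1\eps\L h=\p^\alpha(S+S'')-[\p^\alpha,\V_\F]R^\perp-\tfrac1\eps[\p_\beta,\L]\p^mR^\perp .
\]
By \eqref{N2}, \eqref{N3} and \eqref{force},
$\|W_\alpha[\p^\alpha,\V_\F]R^\perp\|_{1/\nu}^2\lesssim\delta\D$. If $\beta=0$, then $\P h=0$. If
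$\beta\ne0$, integration by parts gives $\|\P h\|\lesssim\|\omega\p^mR^\perp\|$. So \eqref{transport},
\eqref{coer}, \eqref{Lcomm} and Young's inequality give
\begin{multline*}
 \ddt\|W_\alpha h\|^2+\Theta\|W_\alpha h\|^2_{|v|^2}+c\eps^{-2}\|W_\alpha h\|_\nu^2\\
 \lesssim\eps^{-2}\sum_{\beta'<\beta}\|W_{(m,\beta')}\p^m_{\beta'}R^\perp\|_\nu^2
 +\|W_\alpha\p^\alpha(S+S'')\|^2_{1/\nu}+\delta^{1/2}\D .
\end{multline*}
Since $|m|\le s-1$, the last two terms have time integral $O(\Z)$. The sum is empty for $\beta=0$, and
induction on $|\beta|$ proves the lemma. \qed

\subsection{Local solutions: proof of Lemma \ref{local}}

Here constants may depend on $\eps$ and $\lambda'$. We require $\lambda'\tau\le\vartheta/4$, so that the
weights are admissible and \eqref{N1}--\eqref{N4} apply. Start from $(G^0,\F^0)=0$. With the given
initial data, let $\F^{n+1}$ solve the equations of Amp\`ere and Faraday with the current of $G^n$, and let
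\[
 \V_{\F^n}G^{n+1}=E^n\cdot v\,\cT_1-\tfrac1\eps\L G^n+\Gamma(G^n,G^n).
\]
This linear equation is solved by characteristics. The estimate below is first proved for smooth
fields and for smooth data and sources with compact support in $v$, and then extends by approximation.
Put
\[
 y_n^2=\nn{G^n}^2+\|\F^n\|^2_{H^s_x},\qquad z_n^2=\nn{G^n}_{w^2}^2+\|\F^n\|^2_{H^s_x},\qquad
 A_n^2=\sup_{[0,\tau]}y_n^2+\int_0^\tau z_n^2\d t .
\]
By H\"older's inequality, both $\nn{G^n}_w^2$ and $\nn{G^n}_{w^2/\nu}\nn{G^n}_\nu$ are $O(y_nz_n)$. Since
$\nu\lesssim w$, the bounds \eqref{Lcomm} and \eqref{N1}--\eqref{N4} give
\[
 \ddt y_{n+1}^2+2\lambda'z_{n+1}^2\le C(1+y_n)(y_n+y_{n+1})(z_n+z_{n+1}).
\]
Thus $A_{n+1}^2\le C+C\tau^{1/2}(1+A_n)(A_n+A_{n+1})^2$, and $(A_n)$ is bounded if $\tau$ is small.

Let $d_n$ be the analogue of $A_n$ for $(G^n-G^{n-1},\F^n-\F^{n-1})$, with no derivatives and with the
weight $W=e^{-(q+\lambda't)|v|^2}$. In the equation for the difference, estimate the iterates and
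$w\nabla_vG^n$ in $L^\infty_x$, using \eqref{hardy}. Then \eqref{tri} and \eqref{N4} give
$d_{n+1}^2\le C\tau^{1/2}(d_n+d_{n+1})^2$. So the iteration converges for small $\tau$. The limit solves
\eqref{VMB}, the divergence constraints being preserved by conservation of charge. It is weakly
continuous in time, and its norms are continuous by \S\ref{sec:tools}. Hence it is strongly continuous.

For uniqueness on $[0,T]$, take $W=e^{-(3\vartheta/4+\lambda't)|v|^2}$ with $\lambda'=\vartheta/(4T)$. The
same estimate for the difference of two solutions reads $\ddt y^2+2\lambda'z^2\le Cyz$, so $y=0$ by
Gr\"onwall's lemma.

For positivity, note that $f=\one+\eps G$ solves $\V_\F f=\eps^{-1}\Gamma(f,f)$. Test this with $W^2f_-$,
where $f_-=\min\{f,0\}$ componentwise. We have
\[
 (f'f_*'-ff_*)f_-\le\big(|f_-'||f_*'|+|f'||(f_-)_*'|+|f_-||f_*|\big)|f_-| .
\]
By \eqref{tri}, the same differential inequality holds for $y=\|Wf_-\|$ and $z=\|Wf_-\|_{w^2}$. So $f_-$
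stays zero if it is zero initially. \qed

\appendix

\section{Necessity of the Corrections: Proof of Proposition \ref{counter}}\label{sec:counter}

In both examples the data for $U_0$ and $\F_1$ are zero. All correctors then vanish, so $G=\eps G_R$
and $\F=\eps\F_R$.

\begin{proof}[Proof of (a)]
Suppose that the estimate holds. Take $\F_R(0)=0$ and $G_R(0)=\tau\cos(kx_1)\phi(v)\one$, with
$\phi\in C_c^\infty$ and an integer $k\ge1$. These data are well-prepared, and
$\mathbb E^{l,1}(0)\le\tau^2(Ck^{2N+2}|\phi|_1^2+C_\phi k^{2N})$.

Divide the solution by $\tau$ and let $\tau\to0$ along a sequence. A weak limit solves the linearized
system and inherits the bounds. Its component along $\one$ does not see the field. Let $h_k(t,v)$ be twice
the Fourier coefficient of this component at $(k,0,0)$. Then
\begin{gather}
 \p_th_k+\tfrac{ikv_1}\eps h_k+\tfrac{2\nu}{\eps^2}h_k=\tfrac1{\eps^2}\mathbb Kh_k,\qquad h_k(0)=\phi,\notag\\
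 \sup_t\big(|h_k|_1+k^{-1}|w^p\p_{v_1}h_k|_1\big)+\Big(\int_0^\infty|h_k|_\nu^2\d t\Big)^{1/2}
 \le C|\phi|_1+C_\phi k^{-1},\label{A1}
\end{gather}
with $C$ independent of $\phi$ and $k$. The function $\tilde h_k=e^{ikv_1t/\eps}h_k$ satisfies
\[
 \tilde h_k(t)=e^{-2\nu t/\eps^2}\phi
 +\eps^{-2}\int_0^te^{-2\nu(t-t')/\eps^2}e^{ikv_1t'/\eps}\,\mathbb Kh_k(t')\d t' .
\]
Pair the integral with $\zeta\in C_c^\infty$, and move $\mathbb K$ onto
$e^{-2\nu(t-t')/\eps^2}e^{ikv_1t'/\eps}\zeta$. For $t'>0$ this function tends weakly to zero as
$k\to\infty$. By compactness of $\mathbb K$, dominated convergence and \eqref{A1}, the pairing tends to
zero. Hence $\tilde h_k(t)\to e^{-2\nu t/\eps^2}\phi$ in the sense of distributions, and so
\[
 k^{-1}e^{ikv_1t/\eps}\p_{v_1}h_k=k^{-1}\p_{v_1}\tilde h_k-\tfrac{it}\eps\tilde h_k
 \longrightarrow-\tfrac{it}\eps e^{-2\nu t/\eps^2}\phi .
\]
By \eqref{A1}, $\frac t\eps|w^pe^{-2\nu t/\eps^2}\phi|_1\le C|\phi|_1$ for every $\phi$. Therefore
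$\frac t\eps w^pe^{-2\nu t/\eps^2}\le C$ for all $t$ and $v$. The choice $t=\eps^2/\nu(v)$ gives
$\eps w^p\lesssim\nu$, which is false for $p>\gamma$.
\end{proof}

\begin{proof}[Proof of (b)]
Choose a smooth $\phi$ that is orthogonal to $1$, $v$ and $|v|^2$, and equals $M^{-1/2}w^{-l-N-3}$ for
large $|v|$. Choose a radial $\zeta\in C_c^\infty$ with $\langle\zeta\rangle=0$ and
$\langle|v|^2\zeta\rangle=\frac12$. Take
\[
 G_R(0)=(\tau\phi-\eps^2\tau^2\zeta)\one,\qquad E_R(0)=(\tau,0,0),\qquad B_R(0)=0 .
\]
These data are well-prepared. For small $\tau>0$ they have $F^\pm\ge0$ and $\mathbb E^{l,1}(0)=O(\tau^2)$.

Suppose that a solution has $\mathbb E^{0,1}$ bounded on $[0,T]$. By Lemma \ref{local} it is independent
of $x$, so $B=0$, and $F^\pm\ge0$. Dropping the gain term, we get
$\p_tF^++E\cdot\nabla_vF^+\ge-Cw^\gamma F^+$. With $\xi=\int_0^tE\d t'$, this gives
\[
 F^+(t,v+\xi)\ge e^{-Cw^\gamma}F^+(0,v).
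\]
Since $E(0)\ne0$, we have $\xi\ne0$ for small $t>0$. For a large $R_0$, and because $\gamma<1$,
\[
 \int_{\R^3}\frac{F^+(t,v)^2}{M(v)}\d v
 \ge c\int_{|v|\ge R_0}w^{-2(l+N+3)}e^{v\cdot\xi-2Cw^\gamma}\d v=\infty .
\]
So $G_R(t)\notin L^2(M\d v\d x)$, a contradiction.
\end{proof}

\end{document}
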